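# ADAPTIVE AND MINIMAX INFERENCE FOR NEARLY UNSTABLE PROCESSES UNDER UNKNOWN STRONG DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We determine how accurately an autoregressive root $\beta$ near one can be estimated when the memory parameter, the spectral density and the innovation law of the errors are all unknown. If the short-memory factor of the spectral density has smoothness $s$ at the origin, the minimax rate is $I_n(\beta)^{-1/2}+(1-\beta)_+^{1+s}$, where $I_n$ is the Fisher information for independent Gaussian errors. A single estimator attains this rate throughout any prescribed polynomial neighborhood of unity. When $n(1-\beta)_+^{2s+1}\to0$, it is asymptotically equivalent to the generalized least squares estimator that knows the whole error covariance matrix, and this condition cannot be weakened for any estimator. For every Hurst index, the limit law of its $t$-ratio passes continuously to the standard normal law on both sides of the unit root. We obtain uniformly valid confidence sets and feasible tests that attain the Gaussian power envelope.

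**1. Introduction.** Suppose that we observe

$$(1.1)\qquad X_t=\beta X_{t-1}+\varepsilon_t,\qquad t=1,\dots,n,\quad X_0=0,$$

where $\beta$ is unknown but close to one. Let $\hat b_n$ be the ordinary least squares (OLS) estimator and $\hat\tau_n=(\sum_{t<n}X_t^2)^{1/2}(\hat b_n-\beta)$. For independent errors, inference rests on the following result of Chan and Wei [7].

THEOREM 1.1. *Let the $\varepsilon_t$ be i.i.d. with mean zero and variance one, and let $\beta=1-\gamma/n$. Then*

$$\hat\tau_n\xrightarrow{d}\int_0^1U_t\,dW_t\Big/\Big(\int_0^1U_t^2\,dt\Big)^{1/2},$$

*where $W$ is a Wiener process, $dU_t=-\gamma U_t\,dt+dW_t$ and $U_0=0$. The limit law tends to $N(0,1)$ as $|\gamma|\to\infty$.*

Thus one family of laws connects the stationary, unit root and explosive cases. Later work developed power envelopes (Elliott, Rothenberg and Stock [9]), moderate deviations from unity (Phillips and Magdalinos [18]) and uniformly valid confidence sets (Mikusheva [17], Magdalinos and Petrova [16], Andrews, Li and Zheng [1]). These papers concern short-memory errors.

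Buchmann and Chan [4] asked what remains of Theorem 1.1 under strong dependence. Extending Sowell [23], they showed that for errors with Hurst index $H$ the OLS statistics converge to functionals of a fractional Ornstein–Uhlenbeck process; see [6] for higher orders. The limits involve nuisance parameters, and for $H<1/2$ the rate deteriorates from $n^{-1}$ to $n^{-2H}$. The normal limit is lost as well: as $\gamma\to\infty$ the functionals need a diverging centering, and Rosenblatt laws appear for $H>3/4$ [5]. Even under weak dependence, OLS is biased for moderate deviations on the stationary side [19].

Other approaches cover parts of the problem. Magdalinos [15] treats mildly explosive roots, and Lui, Phillips and Yu [14] give tests for explosiveness that are robust to strong dependence. Likelihood methods have been studied for a continuous record with known $H$ (Kleptsyna and Le Breton [12], Tanaka [24]), for fixed $\beta$ and known covariance (Brouste, Cai and Kleptsyna [3]), and for parametric stationary Gaussian arrays (Chong and Mies [8]). Li, Phillips, Shi and Yu [13] show that a root near one and the memory of the errors can be hard to separate.

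This leaves the basic statistical question: how much is lost in inference on $\beta$ when the dependence of the errors is unknown? We answer it for spectral densities $|1-e^{i\lambda}|^{-2d}g(\lambda)$, where $d=H-1/2$ is unknown and $g$ is an unknown function with smoothness $s$ at zero. *Nothing is lost asymptotically as long as $(1-\beta)_+=o(n^{-1/(2s+1)})$.* In this range a feasible estimator reproduces the infeasible generalized least squares (GLS) estimator, and both parts of Theorem 1.1 have exact analogues for every $H$. Beyond this range no estimator can do so, and the optimal rate becomes $(1-\beta)^{1+s}$. We know of no earlier determination of this threshold or of the minimax rate, even for short-memory errors with a nonparametric spectrum.

Section 2 states the results, Section 3 proves them, and Section 4 concludes.

**2. Main results.**

2.1. *Limit distributions of generalized least squares estimators.* Write $z=e^{i\lambda}$ and $f_d(\lambda)=|1-z|^{-2d}$. An integral without a differential is taken with respect to $d\lambda/2\pi$ on $[-\pi,\pi]$. Let $T(h)$ be the $n\times n$ Toeplitz matrix with entries $\int hz^{j-k}$. Fix $D\in(0,1/2)$, $s>0$ and $C_0\ge3$.

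DEFINITION 2.1. We write $\varepsilon\in\mathcal E$ if $\varepsilon_t=\sum_{j\in\mathbb Z}a_j\xi_{t-j}$ and the following conditions hold.

(E1) The $\xi_j$ are i.i.d. with mean zero, variance one and $E\xi_0^4\le C_0$.

(E2) The spectral density $f=|\sum_ja_jz^j|^2$ equals $f_dg$, where $|d|\le D$ and $C_0^{-1}\le g\le C_0$.

(E3) For some $|g_j|\le C_0$, we have $|g(\lambda)-\sum_{0\le2j<s}g_j\lambda^{2j}|\le C_0|\lambda|^s$ on $[-\pi,\pi]$.

No smoothness is required away from frequency zero. Both $\beta$ and the law of $\varepsilon$ may depend on $n$, and every limit below holds along *every* such sequence. The results are therefore uniform in the parameters.

Let $X=(X_1,\dots,X_n)^\top$, $Y=(X_0,\dots,X_{n-1})^\top$, $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^\top$ and $\Omega=T(f)$. The GLS estimator and its $t$-ratio are

$$\beta^*=\frac{Y^\top\Omega^{-1}X}{J^*},\qquad \tau^*=\sqrt{J^*}(\beta^*-\beta)=\frac{S^*}{\sqrt{J^*}},$$

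where $J^*=Y^\top\Omega^{-1}Y$ and $S^*=Y^\top\Omega^{-1}\varepsilon$. For Gaussian errors with known $f$, $\beta^*$ is the maximum likelihood estimator. Put $I_n(\beta)=\sum_{t=1}^{n-1}\sum_{j=0}^{t-1}\beta^{2j}$ and $\nu_\beta=\max(|1-\beta|,1/n)$. As $\beta\to1$,

$$(2.1)\qquad I_n(\beta)\asymp n/\nu_\beta\quad(\beta\le1),\qquad I_n(\beta)\asymp\beta^{2n}/\nu_\beta^2\quad(\beta\ge1).$$

For $\gamma\in\mathbb R$, let $U$ solve the Volterra equation

$$(2.2)\qquad U_t=\int_0^t\cosh\big(d\log(t/u)\big)\,(dW_u-\gamma U_u\,du).$$

Let $F_{d,\gamma}$ be the distribution function of $\int_0^1U_t\,dW_t/(\int_0^1U_t^2\,dt)^{1/2}$, and let $F_{d,\pm\infty}$ be the standard normal distribution function.

THEOREM 2.1. *Let $\varepsilon\in\mathcal E$ and $\beta\to1$. Then $J^*/I_n(\beta)$ and its reciprocal are $O_P(1)$, and*

$$\sup_x|P(\tau^*\le x)-F_{d,n(1-\beta)}(x)|\to0.$$

*Each $F_{d,\gamma}$ is continuous. The map $(d,\gamma)\mapsto F_{d,\gamma}$ is continuous in the supremum norm on $[-D,D]\times[-\infty,\infty]$.*

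REMARK 2.1. For $d=0$, (2.2) is the equation in Theorem 1.1. In general it is a rescaled form of the process in the continuous-time likelihood of [12], and it shares the symmetry $H\leftrightarrow1-H$ of that theory. We do not use this identification.

2.2. *An adaptive estimator.* Fix $\sigma\in(0,1/(2s+1))$, as small as desired, and let $\mathcal B_n=[1-n^{-\sigma},1+n^{-\sigma}]$. The following construction depends only on $D$, $s$ and $\sigma$.

*Step 1: a rough pilot.* Put

$$\theta_0=\min\{s,\tfrac12-D\},\quad \eta=\tfrac1{16}\sigma(1-2D)\theta_0,\quad n_0=\lfloor n^{\sigma/2}\rfloor,\quad m=\lfloor n_0^{(1-2D)/4}\rfloor,$$

and $V(j)=n_0^{-1}\sum_{t=0}^{n_0-1}(X_{t+j}-X_t)^2$. Round $\frac12\log_2(V(2m)/V(m))-\frac12$ to the nearest multiple of $n^{-\eta}$ and truncate it to $[-D,D]$. Call the result $\tilde d$, and set

$$\tilde G=\Gamma(2+2\tilde d)\cos(\pi\tilde d)\,m^{-1-2\tilde d}\,V(m),\qquad \Sigma=T(f_{\tilde d}),\qquad \langle x,y\rangle=x^\top\Sigma^{-1}y.$$

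The corresponding norm is $\|\cdot\|$.

*Step 2: extrapolation weights.* Fix an integer $\ell\ge\max(s+2,1/\eta)$ and put $N=(\ell+1)^2$. Let $\mathcal U$ be the span of the functions $y^j(\log y)^i$, $0\le i,j\le\ell$. By Rolle's theorem in the variable $\log y$, a nonzero member of $\mathcal U$ has fewer than $N$ positive zeros. Hence there are unique functions $c_1,\dots,c_N\in\mathcal U$ such that

$$(2.3)\qquad u(x)+\sum_{j=1}^Nc_j(x)u(j)=0\qquad\text{for all }u\in\mathcal U,\ x>0.$$

In particular, $\sum_jc_j=-1$, and $|c_j(x)|+|xc_j'(x)|\le C(1+|\log x|)^\ell$ on $(0,1]$. Fix $\Lambda\ge4$ such that $\sqrt x\sum_j|c_j(x)|\le1/4$ for $x\le2/\Lambda$.

*Step 3: an iterated instrumental variable estimator.* Let $L$ be the $n\times n$ lag matrix and $A_r=L(1-rL)^{-1}$, so that $Y=A_\beta\varepsilon$. For $b>0$ and a bandwidth $M>0$, put $k(b)=\max(-\log b,1/n)$, $\rho_j=e^{-jM}$ and

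$$Z_M(b)=bY+\sum_{j=1}^Nc_j\Big(\frac{k(b)}M\Big)\rho_jA_{\rho_j}(X-bY),\qquad \Phi_M(b)=\frac{\langle Z_M(b),X\rangle}{\langle Z_M(b),Y\rangle}.$$

Let $b_1=\Phi_{n^{-\sigma/2}}(1)$. Let $\hat M$ be the smallest integer power of two that is at least $\max\{n^{-1/(2s+1)},\Lambda k(b_1)\}$. Finally, $\hat\beta$ is obtained by applying $\Phi_{\hat M}$ to $b_1$ a total of $\lceil\log n\rceil$ times, and $\hat J=\|Y\|^2/\tilde G$. If a step is undefined, which happens with vanishing probability, set $\hat\beta=\hat J=1$.

The score $\langle Y,\varepsilon\rangle$ has a bias of order $n$, because $\Sigma$ is not the true covariance matrix. The auxiliary autoregressions $A_{\rho_j}\varepsilon$ have biases of the same form but smaller variances. The weights extrapolate the bias from the roots $\rho_j$ to $\beta$, and the logarithms in $\mathcal U$ cancel the error in $\tilde d$. Mildly integrated filters as instruments go back to Phillips and Magdalinos [20]. Removal of higher-order spectral bias is familiar from memory estimation [2].

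Define

$$R_n(\beta)=I_n(\beta)^{-1/2}+(1-\beta)_+^{1+s}.$$

THEOREM 2.2. *Let $\varepsilon\in\mathcal E$ and $\beta\in\mathcal B_n$.*

(i) *We have $\hat\beta-\beta=O_P(R_n(\beta))$ and $\hat J/J^*\to1$ in probability.*

(ii) *If*

$$(2.4)\qquad n(1-\beta)_+^{2s+1}\to0,$$

*then*

$$(2.5)\qquad \sqrt{J^*}(\hat\beta-\beta^*)\to0\quad\text{in probability}.$$

Neither the rate nor condition (2.4) can be improved.

THEOREM 2.3. *Fix $d\in[-D,D]$ and a sequence $\beta\in\mathcal B_n$. Let $P_n$ be the law of $X$ for the root $\beta$ and Gaussian errors with spectral density $f_d$. There are a constant $c>0$, roots $\beta'\in\mathcal B_n$, and Gaussian errors in $\mathcal E$ with the same $d$, such that the resulting laws $P_n'$ have the following properties.*

(i) *For large $n$, we have $|\beta'-\beta|\ge cR_n(\beta)$, $R_n(\beta')\asymp R_n(\beta)$ and $d_{TV}(P_n,P_n')\le1/2$. Hence every estimator errs by at least $cR_n(\beta)/2$, with probability at least $1/4$, under one of the two laws.*

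(ii) *If $\liminf n(1-\beta)_+^{2s+1}>0$, then $d_{TV}(P_n,P_n')\to0$, and no estimator satisfies (2.5) under both $P_n$ and $P_n'$.*

REMARK 2.2. The lower bounds hold when $d$ is known, including $d=0$. The threshold is therefore caused by the unknown factor $g$, and unknown long memory adds no cost. The frequency $n^{-1/(2s+1)}$ is also the optimal bandwidth for estimating $d$ [10]. Adaptation is possible exactly when the bend that $\beta$ produces in the spectrum, at frequency $1-\beta$, lies far below this bandwidth.

2.3. *Applications to confidence sets and unit root tests.* Fix $\alpha\in(0,1)$.

COROLLARY 2.1. *Let $\varepsilon\in\mathcal E$.*

(i) *If $\beta\in\mathcal B_n$ satisfies (2.4), then the set*

$$\mathcal C_n=\Big\{b:\ \alpha/2\le F_{\tilde d,n(1-b)}\big(\hat J^{1/2}(\hat\beta-b)\big)\le1-\alpha/2\Big\}$$

*satisfies $P(\beta\in\mathcal C_n)\to1-\alpha$ and has diameter $O_P(I_n(\beta)^{-1/2})$.*

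(ii) *Let the errors be Gaussian, let $\beta_0\in\mathcal B_n$ satisfy (2.4), and let $|\beta_1-\beta_0|\asymp I_n(\beta_0)^{-1/2}$. Reject $\beta=\beta_0$ when*

$$\hat{\mathcal L}=\tfrac12\hat J\{(\hat\beta-\beta_0)^2-(\hat\beta-\beta_1)^2\}$$

*exceeds the level-$\alpha$ critical value of the log-likelihood ratio test of $\beta_0$ against $\beta_1$ in the Gaussian model with spectral density $f_{\tilde d}$. The size of this test tends to $\alpha$. Its power at $\beta_1$ differs by $o(1)$ from that of the most powerful level-$\alpha$ test that knows $f$.*

REMARK 2.3. The choice $\beta_0=1$ gives unit root tests that attain the Gaussian power envelope at any prescribed local alternative. For $s=2$, condition (2.4) reads $(1-\beta)_+=o(n^{-1/5})$. For stationary and invertible ARFIMA errors with $|d|\le D$, (E3) holds for every $s$ with a suitable $C_0$. Taking $s$ large then gives (2.5) on any prescribed polynomial neighborhood of one, without specifying the ARMA orders.

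**3. Proofs.**

3.1. *Preliminaries.* Constants in $\lesssim$ and $\asymp$ depend only on $D,s,C_0,\sigma$, and we pass to subsequences freely. The symbol $o_*(1)$ denotes a quantity that is $O_P(n^{-\iota})$ for some fixed $\iota>0$, so it absorbs powers of $\log n$. The Euclidean norm is $|\cdot|$ and the Hilbert–Schmidt norm is $|\cdot|_2$. Matrix inequalities refer to quadratic forms.

Except in Lemma 3.3, $\tilde d\in[-D,D]$ is *nonrandom*, and $\delta=\tilde d-d$ satisfies $|\delta|\le n^{-\eta}$. Put

$$\varphi=f_{\tilde d},\quad \psi=f/\varphi=g|1-z|^{2\delta},\quad G=g_0,\quad\theta=\eta/2,\quad \omega(\lambda)=|\lambda|^\theta+(n^2|\lambda|)^{-\theta}.$$

Note that $\theta\le s$ and $2\theta+2D<1$. For large $n$ we have $||1-z|^{2\delta}-1|\lesssim n^{-\eta}|\lambda|^{-\theta}$. Therefore

$$(3.1)\qquad |\psi-G|\lesssim\omega,\qquad\text{and}\qquad \omega\le2|\lambda|^\theta\ \text{ for }|\lambda|\ge1/n.$$

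Let $e=(1,z,\dots,z^{n-1})^\top$, $\hat x=e^\top x$ and $v_r=(1,r,\dots,r^{n-1})^\top$. Then $T(h)=\int h\,ee^*$, and

$$(3.2)\qquad A_r-A_\rho=(r-\rho)A_\rho A_r,\qquad A_re=\frac{e-v_r}{z-r}.$$

We extend $\|\cdot\|$ to complex vectors as a Hermitian norm.

LEMMA 3.1. (i) *For real even $h$ with $h^2/\varphi$ integrable, $T(h)\Sigma^{-1}T(h)\le T(h^2/\varphi)$.*

(ii) *We have $\|e\|^2\lesssim n(|\lambda|+1/n)^{2\tilde d}$. For $|\lambda|\ge2/n$, we have $|\varphi\|e\|^2-n|\lesssim(\log n)/|\lambda|$.*

(iii) *For $r\in[1/2,2]$, $\|v_r\|^2\asymp(r\vee1)^{2n}\nu_r^{2\tilde d-1}$ and $v_r^\top\Sigma v_r\asymp(r\vee1)^{2n}\nu_r^{-2\tilde d-1}$.*

(iv) *We have $\int_{|\lambda|<2/n}\varphi\omega^2\|e\|^2\lesssim n^{-2\theta}$, $T(\varphi\omega^2)\lesssim T(\varphi(n^{-2\theta}+|\lambda|^{2\theta}))$ and $\Omega\asymp\Sigma$.*

PROOF. Part (i) follows from $|y^\top T(h)x|^2\le\int\varphi|\hat y|^2\int(h^2/\varphi)|\hat x|^2$ by maximizing over $y$.

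For (ii), let $\mathcal F_n(u)\lesssim\min(n,1/(nu^2))$ be Fejér's kernel, so that $e^*T(h)e=n\mathcal F_n*h$. By the Cauchy–Schwarz inequality and (i) with $h=1$,

$$\frac n{\mathcal F_n*\varphi}\le\|e\|^2\le n\,\mathcal F_n*(1/\varphi).$$

Let $h=f_{\pm\tilde d}$ and $|\lambda|\ge2/n$. For $|u|\le|\lambda|/2$ we have $|h(\lambda-u)-h(\lambda)|\lesssim h(\lambda)|u/\lambda|$. The range $|u|>|\lambda|/2$ contributes $O(h(\lambda)/(n|\lambda|))$ to $\mathcal F_n*h-h$, since $2D<1$. Hence $\mathcal F_n*h\lesssim h$ and $\mathcal F_n*h=h\{1+O(\log n/(n|\lambda|))\}$. For $|\lambda|<2/n$, splitting at $|u|=4/n$ gives $\mathcal F_n*h\lesssim h(1/n)$. This proves (ii).

For (iii), let $r\le1$. Then $|\hat v_r|\lesssim(\nu_r+|\lambda|)^{-1}$, and the upper bounds follow by integration and (i). The lower bounds follow from $\nu_r^{-2}\asymp|v_r|^4\le\|v_r\|^2\,v_r^\top\Sigma v_r$. For $r>1$, reverse the order of the coordinates, which leaves $\Sigma$ invariant.

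The first bound in (iv) follows from (ii). The second follows from the first, (3.1) and $|\hat x|^2\le\|e\|^2x^\top\Sigma x$. Since $f\lesssim\varphi(1+\omega^2)$, we obtain $\Omega\lesssim\Sigma$. Interchanging $d$ and $\tilde d$ gives the reverse inequality. □

We also use two standard facts about a quadratic form $\xi^\top\mathsf A\xi$ with a Hilbert–Schmidt kernel, under (E1). Let $\mathbf e_j$ denote the coordinate vectors.

(Q1) Its variance is $O(|\mathsf A|_2^2)$. In particular, $\operatorname{Var}(\varepsilon^\top B\varepsilon)\lesssim\operatorname{tr}(B\Omega B^\top\Omega)$.

(Q2) Suppose that $|\mathsf A|_2=O(1)$, $\sum_j\mathsf A_{jj}^2\to0$ and $\max_j(|\mathsf A\mathbf e_j|+|\mathsf A^\top\mathbf e_j|)\to0$. Then replacing the $\xi_j$ by standard normal variables changes the characteristic function of the centered form by $o(1)$.

Fact (Q2) is Rotar's invariance principle [21]. Indeed, the diagonal is negligible by (Q1). The off-diagonal part is affine in each $\xi_j$, so Lindeberg's replacement costs $O(\sum_j(|\mathsf A\mathbf e_j|+|\mathsf A^\top\mathbf e_j|)^3)$.

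3.2. *Proof of Theorem* 2.1. For a sequence $r\to1$, put $Y_r=A_r\varepsilon$ and $Q(r)=\langle Y_r,\varepsilon\rangle$. We first study the *reference model* $\varepsilon\sim N(0,\Sigma)$, with expectation $E_0$.

Let $\Sigma=\Xi\Xi^\top$ be the Cholesky factorization. Put $w=\Xi^{-1}\varepsilon$ and $K_r=\Xi^{-1}A_r\Xi$, which is strictly lower triangular. In the reference model, $Q(r)$ and $\|Y_r\|^2$ become

$$S^0=w^\top K_rw,\qquad J^0=|K_rw|^2,\qquad\text{with}\quad I^0:=E_0J^0=|K_r|_2^2.$$

Generate $X_t$ by (1.1) with root $r$. Let $p_t$ be the standardized error in predicting $X_t$ from $X_0,\dots,X_{t-1}$, and let $q_t$ be that in predicting $X_0$ from $X_1,\dots,X_t$. Both use the prediction coefficients of the *noise* spectrum $\varphi$. Then $(K_rw)_t=p_{t-1}$.

The partial autocorrelations of $\varphi$ are $\alpha_t=\tilde d/(t-\tilde d)$ (Hosking [11]). As in [3], the Durbin–Levinson recursion gives

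$$(3.3)\qquad\begin{pmatrix}p_t\\q_t\end{pmatrix}=\frac1{\sqrt{1-\alpha_t^2}}\begin{pmatrix}1&-\alpha_t\\-\alpha_t&1\end{pmatrix}\begin{pmatrix}rp_{t-1}+w_t\\q_{t-1}\end{pmatrix},\qquad p_0=q_0=0.$$

The matrix has eigenvectors $(1,\mp1)^\top$ and eigenvalues $h_t^{\pm1}$, where $h_t=(1-2\tilde d/t)^{-1/2}$. Since $\log h_t=\tilde d/t+O(t^{-2})$,

$$(3.4)\qquad E_0(p_t^2+q_t^2)\lesssim(r\vee1)^{2t}\sum_{j\le t}(t/j)^{2D}\lesssim(r\vee1)^{2t}\,t.$$

LEMMA 3.2. *Let $r\to1$, $\tilde d\to d_\infty$ and $n(1-r)\to\gamma\in[-\infty,\infty]$. Then $I^0\asymp I_n(r)$. The pair $(S^0/\sqrt{I^0},J^0/I^0)$ converges in law, its second coordinate has an almost surely positive limit, and the limit law of $S^0/\sqrt{J^0}$ is $F_{d_\infty,\gamma}$, which is continuous. If $\gamma=\infty$, then $J^0/I_n(r)\to1$ in probability and $I^0\sim I_n(r)$. In all cases, $E_0(p_n^2+q_n^2)=o(I^0)$.*

PROOF. *Finite $\gamma$.* By (3.3), $(K_1)_{t+1,j}=\cosh(\sum_{i=j}^t\log h_i)$ for $j\le t$. Regard matrices as step kernels on $[0,1]^2$. By dominated convergence, $K_1$ converges in $L^2$ to the kernel $\cosh(d_\infty\log(t/u))1_{u<t}$ of an operator $\mathcal V$. A Hilbert–Schmidt Volterra operator has spectrum $\{0\}$, so $1+\gamma\mathcal V$ is invertible. By (3.2), $K_r=(1+(1-r)K_1)^{-1}K_1$. Hence $K_r$ converges in $L^2$ to the nonzero kernel of $(1+\gamma\mathcal V)^{-1}\mathcal V$.

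Realize $w_t$ as $\sqrt n(W_{t/n}-W_{(t-1)/n})$. Itô's isometry gives

$$(S^0/n,\,J^0/n^2)\to(S,J):=\Big(\int_0^1U_t\,dW_t,\ \int_0^1U_t^2\,dt\Big)\quad\text{in }L^1,$$

where $U$ solves (2.2) with $d=d_\infty$. A nonconstant element of a finite sum of Wiener chaoses has a density (Shigekawa [22]). This applies to $J$. It also applies to $S^2-x^2J$ for every $x$, because its fourth-order component is nonzero. Thus $J>0$ almost surely, and $F_{d_\infty,\gamma}$ is continuous.

*The case $\gamma=\infty$.* Put $\kappa=1-r$. By (3.3) and (3.4), the difference $p_t-rp_{t-1}-w_t$ has $L^2$ norm $O(t^{-1/2})$. Hence $p_t-\sum_{j\le t}r^{t-j}w_j$ has $L^2$ norm $O(\min\{t^{1/2},\kappa^{-1}t^{-1/2}\})$. Summing over $t$,

$$|K_r-A_r|_2^2\lesssim\kappa^{-2}\log(n\kappa)=o(n/\kappa).$$

Now $|A_r|_2^2=I_n(r)\sim n/(2\kappa)$, while the operator norm of $A_r$ is at most $1/\kappa=o(|A_r|_2)$. Diagonalizing the Gaussian quadratic forms shows that $S^0/\sqrt{I_n(r)}\xrightarrow dN(0,1)$ and $J^0/I_n(r)\to1$.

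*The case $\gamma=-\infty$.* With $u=r^{-1}v_{1/r}$, we have the identity

$$A_r=v_ru^\top-r^{-1}(1+r^{-1}A_{1/r}^\top).$$

By time reversal and the preceding case, the second term contributes $O(n/\nu_r)=o(I_n(r))$ to the squared Hilbert–Schmidt norm of $K_r$. The first contributes the matrix $xy^\top$, where $x=\Xi^{-1}v_r$ and $y=\Xi^\top u$. By Lemma 3.1(iii), $|x||y|\asymp r^n/\nu_r\asymp\sqrt{I_n(r)}$, whereas $x^\top y=n/r=o(|x||y|)$. The pair therefore converges to $(N_1N_2,N_2^2)$, with $N_1,N_2$ independent standard normal. The ratio converges to $N_1\operatorname{sign}N_2\sim N(0,1)$.

*The last assertion.* By (3.3), for fixed $t_0$,

$$|q_n|\lesssim|q_{t_0}|+\sum_{t>t_0}t^{-1}(|p_{t-1}|+|w_t|).$$

Thus $E_0q_n^2\lesssim E_0q_{t_0}^2+(I^0+n)/t_0$. Since $n=o(I^0)$ and $t_0$ is arbitrary, $E_0q_n^2=o(I^0)$. Also, (3.3) gives $p_t^2-q_t^2=(rp_{t-1}+w_t)^2-q_{t-1}^2$. Summing, we get $E_0p_n^2=E_0q_n^2+(r^2-1)I^0+n=o(I^0)$. □

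The next result transfers these limits to all errors in $\mathcal E$.

PROPOSITION 3.1. *Let $\varepsilon\in\mathcal E$ and $r\to1$.*

(i) *We have $\operatorname{Var}Q(r)+E\|Y_r\|^2\lesssim I_n(r)$.*

(ii) *Under the conditions of Lemma 3.2, the pair*

$$\Big(\frac{Q(r)-EQ(r)}{G\sqrt{I^0}},\ \frac{\|Y_r\|^2}{GI^0}\Big)$$

*has the same limit law as $(S^0/\sqrt{I^0},J^0/I^0)$.*

(iii) *For $r=\beta$, we have $Q(\beta)-EQ(\beta)=GS^*+o_P(\sqrt{I^0})$ and $\|Y\|^2=GJ^*+o_P(I^0)$.*

PROOF. Part (i) follows from (Q1), $\Omega\lesssim\Sigma$ and Lemma 3.2.

Identify functions of $\lambda$ with Fourier multipliers on $\ell^2(\mathbb Z)$. Let $\Psi$ be the multiplier $\sqrt\varphi$ followed by restriction to $\{1,\dots,n\}$, so that $\Psi\Psi^\top=\Sigma$. Put $\mathsf B=\Psi^\top\Sigma^{-1}A_r\Psi$. Then $|\mathsf B|_2^2=I^0$ and $\operatorname{tr}\mathsf B=0$. We claim that $\mathsf B$ is concentrated at low frequencies, in the sense that

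$$(3.5)\qquad|\omega\mathsf B|_2^2+|\mathsf B\omega|_2^2=o(I^0).$$

With $y=\Sigma^{-1}Y_r$, the two terms equal $E_0\int\varphi\omega^2|\hat y|^2$ and $\int\varphi\omega^2\|A_re\|^2$. Without the factor $\omega^2$, each equals $I^0$. By Lemma 3.1(iv), it therefore suffices to show that, for each fixed $\epsilon>0$,

$$(3.6)\qquad E_0\int_{|\lambda|>\epsilon}\varphi|\hat y|^2+\int_{|\lambda|>\epsilon}\varphi\|A_re\|^2=o(I^0).$$

By (3.2), the second integral is $O(n+\|v_r\|^2)$. This is $o(I^0)$ by Lemma 3.1(iii) and (2.1).

For the first integral, let $u_+,u_-\in\mathbb R^{n+1}$ be the standardized forward and backward prediction error filters of order $n$. The inverse of the Toeplitz matrix of $\varphi$ of size $n+1$ equals both

$$(\Sigma^{-1}\oplus0)+u_+u_+^\top\qquad\text{and}\qquad(0\oplus\Sigma^{-1})+u_-u_-^\top.$$

Apply both expressions to $(X_0,\dots,X_n)^\top$ and take Fourier transforms. This gives

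$$(1-rz)\hat y=z\,\widehat{\Sigma^{-1}\varepsilon}+q_n\hat u_--p_n\hat u_+.$$

Since $\int\varphi|\hat u_\pm|^2=1$, the first term of (3.6) is $O(n+E_0p_n^2+E_0q_n^2)=o(I^0)$. This proves (3.5).

To prove (ii), write $\varepsilon=\Psi\sqrt\psi\,\mathsf O\xi$, where $\mathsf O$ is a unimodular multiplier and a real orthogonal operator. We have $|\sqrt\psi-\sqrt G|\lesssim\omega$ and $\Psi\psi\Psi^\top=\Omega\lesssim\Sigma$. Thus (3.5) yields

$$|\sqrt\psi\,\mathsf B\sqrt\psi-G\mathsf B|_2+|\mathsf B(\sqrt\psi-\sqrt G)|_2=o(\sqrt{I^0}).$$

With $\mathsf C=\mathsf O^\top\mathsf B\mathsf O$, it follows that

$$Q(r)-EQ(r)=G\,\xi^\top\mathsf C\xi+o_P(\sqrt{I^0}),\qquad\|Y_r\|^2=G|\mathsf C\xi|^2+o_P(I^0).$$

Let $\Pi$ be the multiplier $1_{|\lambda|\le\epsilon}$. It commutes with $\mathsf O$, so (3.5) gives $|(1-\Pi)\mathsf C|_2+|\mathsf C(1-\Pi)|_2=o(\sqrt{I^0})$. Moreover, $|\Pi\mathbf e_j|^2=\epsilon/\pi$, and hence $|(\Pi\mathsf C)_{jj}|^2\le(\epsilon/\pi)|\mathsf C\mathbf e_j|^2$. As $\epsilon$ is arbitrary,

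$$\sum_j\mathsf C_{jj}^2+\max_j(|\mathsf C\mathbf e_j|^2+|\mathsf C^\top\mathbf e_j|^2)=o(I^0).$$

So $\mathsf C/\sqrt{I^0}$ satisfies the conditions of (Q2). So does $\mathsf C^\top\mathsf C/I^0$, which is positive semidefinite with trace one and has uniformly small columns. Apply (Q2) to linear combinations of the two kernels. For Gaussian $\xi$, the pair $(\xi^\top\mathsf C\xi,|\mathsf C\xi|^2)$ has exactly the law of $(S^0,J^0)$. This proves (ii).

For (iii), put

$$\mathsf D=G^{-1}\Sigma^{-1}-\Omega^{-1}=G^{-1}\Omega^{-1}T(\varphi(\psi-G))\Sigma^{-1}.$$

By Lemma 3.1(i), (iv) and (3.5),

$$E(\mathsf DY)^\top\Omega\,\mathsf DY\lesssim E\,y^\top T(\varphi\omega^2)y\lesssim|\omega\mathsf B|_2^2=o(I^0).$$

By (Q1), $\varepsilon^\top\mathsf DY=Q(\beta)/G-S^*$ has variance $o(I^0)$. Also $ES^*=\operatorname{tr}A_\beta=0$, which gives the first assertion. The second follows from $|Y^\top\mathsf DY|^2\le J^*(\mathsf DY)^\top\Omega\,\mathsf DY$. □

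PROOF OF THEOREM 2.1. Take $\tilde d=d$ and pass to a subsequence along which $(d,n(1-\beta))\to(d_\infty,\gamma)$. Lemma 3.2 and Proposition 3.1 give the bounds on $J^*$. They also give convergence of the distribution function of $\tau^*$ to $F_{d_\infty,\gamma}$, which is uniform by Pólya's theorem.

It remains to prove continuity in the parameters. Let $(d_i,\gamma_i)\to(d_\infty,\gamma)$. By Lemma 3.2, we can choose $n_i\uparrow\infty$ and $r_i\to1$ with $n_i(1-r_i)\to\gamma$, such that the distribution function of $S^0/\sqrt{J^0}$ for $(n_i,r_i,d_i)$ is uniformly within $1/i$ of $F_{d_i,\gamma_i}$. Applying Lemma 3.2 along this sequence gives $F_{d_i,\gamma_i}\to F_{d_\infty,\gamma}$ uniformly. □

3.3. *Proof of Theorem* 2.2. We treat in turn the pilot, the bias of $Q(r)$, the extrapolation and the iteration.

LEMMA 3.3. *Let $\tilde d$ and $\tilde G$ be defined by Step 1. With probability tending to one, $\tilde d$ takes one of at most three nonrandom values, each within $n^{-\eta}$ of $d$. Also $\tilde G/G\to1$ in probability.*

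PROOF. Let $j\in\{m,2m\}$. Define $V_0(j)$ like $V(j)$, with $\varepsilon_{t+1}+\dots+\varepsilon_{t+j}$ in place of $X_{t+j}-X_t$. For $t\le3n_0$ we have $EX_t^2\lesssim n_0^2$. By (1.1),

$$V(j)^{1/2}-V_0(j)^{1/2}=O_P(n^{-\sigma}mn_0)=O_P(1/m).$$

Since $|1-z|^{-2-2d}g=|\lambda|^{-2-2d}(G+O(|\lambda|^{\theta_0}))$, the substitution $u=j\lambda$ gives

$$EV_0(j)=\int|1-z^j|^2|1-z|^{-2-2d}g=\frac{Gj^{1+2d}}{\Gamma(2+2d)\cos\pi d}\,(1+O(m^{-\theta_0})).$$

The matrix of the nonnegative quadratic form $V_0(j)$ has norm $O(m^2/n_0)$. The covariance matrix of $\varepsilon_1,\dots,\varepsilon_{3n_0}$ has norm $O(n_0^{2D})$. By (Q1),

$$\operatorname{Var}V_0(j)\lesssim m^2n_0^{2D-1}EV_0(j)\lesssim m^{-2}(EV_0(j))^2.$$

So $V(j)$ equals its leading term up to a relative error $O_P(m^{-\theta_0})=O_P(n^{-2\eta})$. Both assertions follow. □

By a union bound, we may treat each of these values of $\tilde d$ as nonrandom. This is Le Cam's discretization device.

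Extend $\psi$ periodically, and put

$$\mathcal P(\mu)=\frac1\pi\int_{\mathbb R}\frac{\mu\,\psi(\lambda)}{\mu^2+\lambda^2}\,d\lambda,\qquad\mathfrak m=-\frac n2\int_{|\lambda|\ge2/n}(\psi-G),\qquad\Delta(r)=rQ(r)-\mathfrak m.$$

The constant $\mathfrak m$ is $O(n)$ and does not depend on $r$.

LEMMA 3.4. *Let $|1-r|\lesssim n^{-\sigma/2}$. Then*

$$E\Delta(r)=\tfrac n2\{\mathcal P(-\log r)-G\}\,1_{\{r\le e^{-1/n}\}}+o_*(1)\sqrt{I_n(r)},$$

*and the first term is $O(n\nu_r^\theta)$. In particular, $\Delta(r)=O_P(\sqrt{I_n(r)})+o_*(1)\,n$.*

PROOF. Write $\nu=\nu_r$. Since $\operatorname{tr}(\Sigma^{-1}A_r\Sigma)=0$,

$$EQ(r)=\int\varphi(\psi-G)\,e^*\Sigma^{-1}A_re.$$

By the Cauchy–Schwarz inequality and Lemma 3.1(iv), the range $|\lambda|<2/n$ contributes at most a constant times

$$\Big(\int_{|\lambda|<2/n}\varphi\omega^2\|e\|^2\Big)^{1/2}\Big(\int\varphi\|A_re\|^2\Big)^{1/2}\lesssim n^{-\theta}\sqrt{I_n(r)}.$$

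On $|\lambda|\ge2/n$ we use (3.2) and $|z-r|\gtrsim\nu+|\lambda|$. As $\int\varphi|e^*\Sigma^{-1}v_r|^2=\|v_r\|^2$, the term containing $v_r$ is at most a constant times

$$\|v_r\|\Big(\int\varphi\,(\nu+|\lambda|)^{2\theta-2}\Big)^{1/2}\lesssim(r\vee1)^n\nu^{\theta-1}\lesssim\nu^\theta\sqrt{I_n(r)}.$$

For the remaining term, note that $r\operatorname{Re}(z-r)^{-1}=(P_r-1)/2$, where $P_r=(1-r^2)/|z-r|^2$. On this range $|P_r|\lesssim\nu/(\nu+|\lambda|)^2$. By Lemma 3.1(ii), replacing $\varphi\|e\|^2$ by $n$ costs at most a constant times

$$\log n\int|\lambda|^{\theta-1}\Big(1+\frac\nu{(\nu+|\lambda|)^2}\Big)\lesssim\nu^{\theta-1}\log n=o_*(1)\sqrt{I_n(r)}.$$

We have shown that

$$E\Delta(r)=\frac n2\int_{|\lambda|\ge2/n}(\psi-G)P_r+o_*(1)\sqrt{I_n(r)},$$

and the integral is $O(\nu^\theta)$. If $r>e^{-1/n}$, then $n\lesssim\sqrt{I_n(r)}$, and the integral term is absorbed in the error. Otherwise $P_r$ is the Poisson kernel and $\int\psi P_r=\mathcal P(-\log r)$. Restoring the range $|\lambda|<2/n$ then costs $O(n^{-\theta}/\nu)$, which is also absorbed. The last assertion follows from Proposition 3.1(i). □

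From now on, $M_*=n^{-1/(2s+1)}$.

LEMMA 3.5. *Let $M_*\le M\to0$, $1/n\le k\le M$ and $x=k/M$. Then*

$$\Big|\mathcal P(k)+\sum_{j=1}^Nc_j(x)\mathcal P(jM)\Big|\lesssim(1+|\log x|)^\ell M^s.$$

PROOF. Put $c_0=1$, $\mu_0=k$, $\mu_j=jM$ and $\bar c=(1+|\log x|)^\ell$. The expression to be bounded is $\int_{\mathbb R}h\psi\,d\lambda$, where

$$h(\lambda)=\frac1\pi\sum_{j=0}^N\frac{c_j\mu_j}{\mu_j^2+\lambda^2}.$$

The space $\mathcal U$ is invariant under dilations, so (2.3) gives

$$(3.7)\qquad\sum_{j=0}^Nc_j\mu_j^p(\log\mu_j)^i=0,\qquad p,i\in\{0,\dots,\ell\}.$$

Expanding in powers of $1/\lambda$ shows that $|h(\lambda)|\lesssim\bar cM^{\ell+1}|\lambda|^{-\ell-2}$ for $|\lambda|\ge2NM$. Hence $\int_{\mathbb R}|h||\lambda|^\zeta d\lambda\lesssim\bar cM^\zeta$ for $0\le\zeta\le\ell$.

By (E3), on $[-\pi,\pi]$ we have $\psi=|\lambda|^{2\delta}\{\sum_{0\le2i<s}\psi_i\lambda^{2i}+O(|\lambda|^s)\}$, with bounded coefficients $\psi_i$. Using $M^{2\delta}\asymp1$, and the decay of $h$ on $|\lambda|>\pi$, we get

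$$\int_{\mathbb R}h\psi\,d\lambda=\sum_{0\le2i<s}\psi_i\int_{\mathbb R}h|\lambda|^{2i+2\delta}d\lambda+O(\bar cM^s).$$

For $|\zeta|<1$, termwise integration gives

$$\int_{\mathbb R}h|\lambda|^\zeta d\lambda=\frac{\sum_jc_j\mu_j^\zeta}{\cos(\pi\zeta/2)}.$$

This identity extends analytically to $-1<\operatorname{Re}\zeta<\ell+1$. At $\zeta=2i+2\delta$ the denominator is bounded away from zero. In the numerator, expand $\mu_j^{2\delta}$ in powers of $\delta\log\mu_j$. By (3.7), the terms up to order $\ell$ cancel. The remainder is $O(\bar c(|\delta|\log n)^{\ell+1})=O(\bar c/n)$, since $\ell\eta\ge1$. Finally, $1/n\le M^s$. □

PROOF OF THEOREM 2.2. Put $I=I_n(\beta)$ and $k=k(\beta)$. By (2.1),

$$(3.8)\qquad n/I\lesssim k\lesssim n^{-\sigma};\qquad I\asymp n/k\ \text{ if }\beta\le e^{-1/n};\qquad I\gtrsim n^2\ \text{ otherwise}.$$

By Proposition 3.1 and Lemmas 3.2 and 3.3, $I/\|Y\|^2=O_P(1)$ and $\hat J/J^*\to1$ in probability.

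*(a) One application of $\Phi_M$.* Let $M$ be nonrandom, with $\max(M_*,2k)\le M\lesssim n^{-\sigma/2}$, and put $x=k/M$. Then $\beta-\rho_j\gtrsim M$ and $I_n(\rho_j)\asymp n/M\lesssim xI$. Consider $b$ with $k(b)\le M$, and write $c_j[b]=c_j(k(b)/M)=O((\log n)^\ell)$. By (3.2),

$$A_\rho(X-bY)=Y_\rho+\frac{\beta-b}{\beta-\rho}(Y-Y_\rho).$$

Since $\sum_jc_j=-1$, the constant $\mathfrak m$ cancels, and

$$(3.9)\qquad\langle Z_M(b),\varepsilon\rangle=\Delta(\beta)+\sum_jc_j[b]\Delta(\rho_j)+(b-\beta)\mathcal R(b),$$

where

$$\mathcal R(b)=Q(\beta)-\sum_jc_j[b]\rho_j\frac{Q(\beta)-Q(\rho_j)}{\beta-\rho_j}.$$

Substitute $Q(r)=(\mathfrak m+\Delta(r))/r$ and apply Lemma 3.4. Uniformly in $b$,

$$(3.10)\qquad\mathcal R(b)=O_P\Big((\log n)^\ell\Big\{n+\frac{\sqrt I+o_*(1)n}M\Big\}\Big)=o_*(1)\,I.$$

The last step uses $n/I\lesssim n^{-\sigma}$, $n/(MI)\lesssim1$ and $1/(M\sqrt I)\lesssim(nM)^{-1/2}$.

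Next put $\vartheta(b)=\langle Z_M(b),Y\rangle/\|Y\|^2$ and $u_j=\|Y_{\rho_j}\|/\|Y\|=O_P(\sqrt x)$. The Cauchy–Schwarz inequality gives

$$(3.11)\qquad|\vartheta(b)-1|\le|b-1|+\sum_j|c_j[b]|\Big\{u_j+C(1+u_j)\frac{|b-\beta|}M\Big\}.$$

By definition, $\Phi_M(b)-\beta=\langle Z_M(b),\varepsilon\rangle/(\vartheta(b)\|Y\|^2)$.

*(b) The first iterate.* Take $M=n^{-\sigma/2}$ and $b=1$. Both $x$ and $|1-\beta|/M$ are $O(n^{-\sigma/2})$, so $\vartheta(1)\to1$. By (3.9), Lemma 3.4 and the first bound in (3.10),

$$b_1-\beta=O_P(I^{-1/2})+o_*(1)\,n/I.$$

Thus, with probability tending to one, $b_1$ lies in

$$\mathcal N=\{b:|b-\beta|\le\varrho\},\qquad\varrho=I^{-1/2}\log n+\frac n{I\log n}.$$

By (3.8), $\varrho/k\lesssim(\log n)/\sqrt{nk}+1/\log n$. Along a subsequence, one of two cases holds.

- *Case A:* $nk\ge\log^3n$. Then $\varrho=o(k)$, and $k(b)/k\to1$ uniformly on $\mathcal N$.
- *Case B:* $nk<\log^3n$. Then $\varrho+k(b)\lesssim n^{-1}\log^3n$ uniformly on $\mathcal N$.

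In both cases, with probability tending to one, $\hat M$ is one of at most two nonrandom values. Each satisfies

$$M\ge M_*,\qquad0.9\le M/\max(M_*,\Lambda k)\le2.2.$$

It suffices to fix one such value $M$. Then $x\le1.2/\Lambda$.

*(c) The denominator.* In Case B, (3.11) gives $\sup_{\mathcal N}|\vartheta-1|=o_P(1)$. In Case A, Proposition 3.1(ii) and the case $\gamma=\infty$ of Lemma 3.2 give $u_j=(1+o_P(1))\sqrt{x/j}$. The terms of (3.11) containing $|b-\beta|$ are $o_P(x(1+|\log x|)^\ell)=o_P(1)$. By the choice of $\Lambda$, in both cases

$$(3.12)\qquad\sup_{\mathcal N}|\vartheta-1|\le\tfrac14+o_P(1),\qquad\text{and}\qquad\sup_{\mathcal N}|\vartheta-1|=o_P(1)\ \text{ if }x\to0.$$

*(d) The numerator.* Define the corrected score

$$\mathcal S=\Delta(\beta)+\sum_jc_j(x)\Delta(\rho_j).$$

For $b\in\mathcal N$, both $k(b)$ and $k$ lie in $[1/n,1]$, so $|\log(k(b)/k)|\lesssim(\log n)|b-\beta|/k$. Therefore $|c_j[b]-c_j(x)|\lesssim(\log n)^{\ell+1}|b-\beta|/k$. By Lemma 3.4, $\Delta(\rho_j)=o_*(1)n$. Together with (3.8)–(3.10), this gives

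$$(3.13)\qquad\langle Z_M(b),\varepsilon\rangle=\mathcal S+(b-\beta)\,o_*(1)\,I\qquad\text{uniformly on }\mathcal N.$$

If $\beta\le e^{-1/n}$, Lemmas 3.4 and 3.5 give

$$E\mathcal S=O\big(n(1+|\log x|)^\ell M^s\big)+o(\sqrt I).$$

If $\beta>e^{-1/n}$, Lemma 3.4 and (3.8) give $E\mathcal S=o(\sqrt I)$. The centered part of $\sum_jc_j(x)\Delta(\rho_j)$ is $O_P((1+|\log x|)^\ell\sqrt{n/M})$.

Put $\chi(x)=\sqrt x(1+|\log x|)^\ell$. Using $nM^{2s+1}\ge1$, $n/k\lesssim I$ and Proposition 3.1(iii), we obtain

$$(3.14)\qquad\mathcal S=GS^*+o_P(\sqrt I)+O_P\big(\chi(x)\sqrt{nM^{2s+1}}\,\sqrt I\big).$$

The same bounds show that $\mathcal S=O_P(\sqrt I)+o_*(1)n$. Hence $\mathcal S/\|Y\|^2=o_P(\varrho)$.

*(e) The iteration.* By (3.12) and (3.13), there is $\iota>0$ such that, with probability tending to one,

$$|\Phi_M(b)-\beta|\le2|\mathcal S|/\|Y\|^2+n^{-\iota}|b-\beta|\qquad\text{for all }b\in\mathcal N.$$

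So $\Phi_M$ maps $\mathcal N$ into itself. After $i$ applications, the error is at most $4|\mathcal S|/\|Y\|^2+n^{-i\iota}\varrho$. Since $\varrho\lesssim nI^{-1/2}$, applying (3.13) to the last of the $\lceil\log n\rceil$ steps yields

$$\hat\beta-\beta=\frac{\mathcal S\,(1+o_P(1))}{\vartheta(b)\|Y\|^2}+o_P(I^{-1/2}),$$

where $b\in\mathcal N$ is the last iterate but one.

If $k\le M_*$, then $nM^{2s+1}\asymp1$, and (3.14) gives the rate $I^{-1/2}$. If $k>M_*$, then $M\asymp k\asymp1-\beta$, and it gives the rate $I^{-1/2}\sqrt{nk^{2s+1}}\asymp k^{1+s}$. This proves (i).

Under (2.4) we have $k=o(M_*)$. Hence $x\to0$, $\chi(x)\to0$ and $\vartheta(b)\to1$. It follows that $\hat\beta-\beta=S^*/J^*+o_P(I^{-1/2})$, which is (ii). □

3.4. *Proof of Theorem* 2.3. Take $\tilde d=d$, so that $\Omega=\Sigma$ under $P_n$. Put $I=I_n(\beta)$ and $\kappa=1-\beta$. We use the elementary fact, immediate from (2.1), that

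$$(3.15)\qquad|\beta'-\beta|\lesssim I^{-1/2}\quad\text{implies}\quad I_n(\beta')\asymp I.$$

*First construction.* Suppose that $n\kappa_+^{2s+1}\le1$, so that $R_n(\beta)\asymp I^{-1/2}$. Keep $f=f_d$ and take $\beta'=\beta\pm c_1I^{-1/2}\in\mathcal B_n$. The Kullback–Leibler divergence is $(\beta'-\beta)^2EJ^*/2\lesssim c_1^2$. For small $c_1$, assertion (i) follows from Pinsker's inequality and (3.15).

*Second construction.* Suppose that $n\kappa_+^{2s+1}$ is bounded away from zero, so that $R_n(\beta)\asymp\kappa^{1+s}$. Put $u=c_2\kappa^s$, $\beta'=\beta+u\kappa$ and

$$g^\dagger=\frac{|1-\beta'z|^2}{|1-\beta z|^2}=\frac{\beta'}\beta+u_1h(\lambda),\qquad h(\lambda)=\frac{\kappa^2}{\kappa^2+\beta|1-z|^2},$$

where $u_1$ is a constant with $|u_1|\lesssim u$. The function $h$ is even, and its $j$th derivative is $O(\kappa^{-j})$. Its Taylor polynomial of degree less than $s$ therefore has remainder $O((|\lambda|/\kappa)^s)$. This follows from Taylor's formula for $|\lambda|\le\kappa$, and by bounding each term for $|\lambda|>\kappa$. So, for small $c_2$, Gaussian errors with spectral density $f_dg^\dagger$ belong to $\mathcal E$. Let $P_n'$ be the corresponding law with root $\beta'$.

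Let $\varepsilon$ be Gaussian with spectral density $f_d$, and put $\bar X_t=\sum_{j\ge0}\beta^j\varepsilon_{t-j}$. Then $\bar X_t-\beta'\bar X_{t-1}$ has spectral density $f_dg^\dagger$. Hence $X_t'=\bar X_t-(\beta')^t\bar X_0$ has law $P_n'$. The invertible map $1-\beta L$ sends $P_n$ to the law of $\varepsilon$, and

$$(1-\beta L)X'=\varepsilon+(\beta-\beta')\bar X_0\,v_{\beta'}.$$

We have $E\bar X_0^2=\int f_d|1-\beta z|^{-2}\lesssim\kappa^{-1-2d}$. By Lemma 3.1(iii),

$$E\|(\beta-\beta')\bar X_0v_{\beta'}\|^2\lesssim u^2\kappa^2\cdot\kappa^{-1-2d}\cdot\kappa^{2d-1}=u^2.$$

Also $\|E(\bar X_0\varepsilon)\|^2\le E\bar X_0^2$, by Bessel's inequality. Consequently, the covariance matrix of $\Xi^{-1}(1-\beta L)X'$ differs from the identity by $O(u)$ in Hilbert–Schmidt norm. The Kullback–Leibler divergence between the two centered Gaussian laws is thus $O(u^2)$, and $d_{TV}(P_n,P_n')\to0$.

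Using one construction or the other for each $n$ proves (i). Under the condition in (ii), use the second throughout. Then $I_n(\beta')\sim I\sim n/(2\kappa)$, and $\sqrt I(\beta'-\beta)\ge c_3>0$. Suppose that an estimator $\check\beta$ satisfied (2.5) under both laws. By Lemma 3.2 and Proposition 3.1, $\sqrt I(\check\beta-\beta)$ under $P_n$ and $\sqrt I(\check\beta-\beta')$ under $P_n'$ would both tend to $N(0,1)$. Then $P_n(\check\beta\le\beta)\to1/2$, whereas $\limsup P_n'(\check\beta\le\beta)<1/2$. This contradicts $d_{TV}(P_n,P_n')\to0$. □

3.5. *Proof of Corollary* 2.1. (i) By Theorem 2.2, $\hat J^{1/2}(\hat\beta-\beta)=\tau^*+o_P(1)$. By Theorem 2.1 and Lemma 3.3, the variable $F_{\tilde d,n(1-\beta)}(\hat J^{1/2}(\hat\beta-\beta))$ is asymptotically uniform on $[0,1]$. This gives the coverage. The family $\{F_{d,\gamma}\}$ is compact and hence tight. Thus $\mathcal C_n$ lies within $O(\hat J^{-1/2})$ of $\hat\beta$.

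(ii) The exact log-likelihood ratio is

$$\mathcal L=\tfrac12J^*\{(\beta^*-\beta_0)^2-(\beta^*-\beta_1)^2\}.$$

By Theorem 2.1 and (3.15), it is tight under both hypotheses, which are therefore mutually contiguous. Under $\beta_0$, Theorem 2.2 gives $\hat{\mathcal L}-\mathcal L=o_P(1)$. Moreover, $\mathcal L=hS^*-h^2J^*/2$ with $h=\beta_1-\beta_0$.

By Proposition 3.1, along subsequences $\mathcal L$ has the same limit $\mathcal L_\infty$ as $hS^0-h^2J^0/2$. The quantile of the latter is the critical value of our test. In all three cases of Lemma 3.2, $\mathcal L_\infty$ lies in a finite sum of Wiener chaoses. It is not constant, since $E\mathcal L_\infty<0$ while contiguity gives $Ee^{\mathcal L_\infty}=1$. So its law is continuous. Under $\beta_0$, our test and the Neyman–Pearson test therefore disagree with probability tending to zero. By contiguity, the same holds under $\beta_1$. □

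**4. Conclusion.** The slow rates and nonnormal limits that least squares exhibits near a unit root under strong dependence can be avoided. Even when the dependence is unknown, a feasible estimator matches GLS, admits a uniform analogue of the Chan–Wei theorem, and yields tests on the Gaussian power envelope. This is possible exactly when $n(1-\beta)_+^{2s+1}\to0$, and beyond that range the same estimator remains minimax rate optimal.

The results are asymptotic, and the pilot in Step 1 was chosen to keep the proof short. The bounds $D$ and $s$ are taken as given, and the model has no deterministic trend. For non-Gaussian errors our benchmark is GLS, which does not exploit the shape of the innovation density. Adaptation to $s$ and to that density, and the extension to fractionally cointegrated systems suggested in [4], are not treated here.
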